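\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\calS}{\mathcal S}
\newcommand{\calL}{\mathcal L}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Short Proof of Homogenization for KPP Equations]
{A Short Proof of Homogenization for Space-Time-Dependent KPP Equations and G-Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Zlato\v s proved that KPP reaction-advection-diffusion equations homogenize in space-time stationary media that are mixing in time. We give a short self-contained proof of their theorem. In place of travel times we use the logarithm of the solution to a logistic equation, to which Kingman's classical theorem applies. The Wulff shape is then read off from the zero set of a convex function. The argument needs only ergodicity, so it gives almost sure convergence with no mixing hypothesis. A separate martingale argument recovers their theorem on G-equations.
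\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns front propagation through a medium that is random in both space and time. The principal model is
\begin{equation}\label{rd}
u_t=\calL_\omega u+f(t,x,u,\omega),\qquad
\calL_\omega u:=\sum_{i,j=1}^d A_{ij}(t,x,\omega)u_{x_ix_j}+b(t,x,\omega)\cdot\nabla u,
\end{equation}
where $x\in\R^d$, $0\le u\le 1$, and $\omega$ ranges over a probability space $(\Omega,\calF,\bbP)$. A secondary one is the G-equation
\begin{equation}\label{G}
u_t+v(t,x,\omega)\cdot\nabla u=c(t,x,\omega)|\nabla u|.
\end{equation}
We work in the setting of Zhang and Zlato\v s \cite{ZZ}, which we now recall.

\begin{definition}\label{D.kpp}
Let $f:\R^{d+1}\times[0,1]\times\Omega\to\R$ be Lipschitz, uniformly in $\omega$, and vanish at $u=0$ and $u=1$. It is a {\it KPP reaction} if $f/u$ converges as $u\to0$, uniformly in $(t,x,\omega)$, to a function $\beta(t,x,\omega)=f_u(t,x,0,\omega)$, and
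\[
f\le\beta u,\qquad \beta_0:=\inf\beta>0,\qquad \inf_{t,x,\omega}f(t,x,u,\omega)>0\quad\text{for each }u\in(0,1).
\]
\end{definition}

\begin{definition}\label{D.stat}
A measurable function $H$ on $\R^{d+1}\times\Omega$ is {\it space-time stationary} if $\R^{d+1}$ acts on $\Omega$ by measure-preserving maps $\Upsilon_Z$ with $H(X,\Upsilon_Z\omega)=H(X+Z,\omega)$. Let $\calF^-_t$, $\calF^+_t$, and $\calF_H$ be the $\sigma$-algebras generated by the variables $H(s,x,\cdot)$ with $s\le t$, with $s\ge t$, and with $s\in\R$, respectively. We call $H$ {\it ergodic} if any event in $\calF_H$ that is preserved up to a null set by each $\Upsilon_Z$ has probability $0$ or $1$. Mixing in time is measured by
\[
\phi_H(s):=\sup\left\{\big|\bbP[E'|E]-\bbP[E']\big| \,:\, t\in\R,\ E\in\calF^-_t,\ E'\in\calF^+_{t+s},\ \bbP[E]>0\right\}.
\]
\end{definition}

We say that $u^\eps$ is an {\it $\eps$-solution} of \eqref{rd} or \eqref{G} if $u^\eps(\eps t,\eps x,\omega)$ solves that equation. Homogenization is the convergence of $\eps$-solutions to a deterministic limit as $\eps\to0$.

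The study of KPP spreading speeds in periodic and random media goes back to G\"artner and Freidlin \cite{GF}. Nolen and Xin \cite{NX} found the speeds for compactly supported data in space-time ergodic incompressible flows, with homogeneous diffusion and reaction. Zlato\v s \cite{Zper} proved homogenization for \eqref{rd} in time-periodic, spatially ergodic media, and \cite[Theorem 1.3]{ZZ} proves it when $\phi_H(s)\to0$ as $s\to\infty$.

The only proof of the last result known to us is the original one, which studies the time a solution needs to travel between two points. The second leg of such a trip begins at a random time, so Kingman's theorem \cite{Kin} does not apply. It is replaced by a non-autonomous subadditive theorem, which is the subject of the separate paper \cite{ZZsub}. Two shape theorems are then derived, one almost sure and one in probability. General reactions and initial data are reached through the virtual linearity theorem of \cite{Zlin}.

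Here we fix both endpoints in space-time and ask how much {\it amplitude} is lost between them. For the logistic reaction $\beta u(1-u)$, concavity makes the logarithm of this loss exactly subadditive. No random times occur, and Kingman's theorem yields a convex rate $\ell\ge0$. Where $\ell>0$, solutions are exponentially small. Where $\ell=0$, the loss over time $t$ is at most a factor $e^{o(t)}$, which the reaction makes up in time $o(t)$. Since only exponential rates matter, passing to general reactions and initial data takes just two comparisons.

Several ideas in the proof are borrowed. Nolen and Xin \cite{NX} combined Kingman's theorem with the Harnack inequality for a {\it linear} equation, and space-time subadditivity is used for Hamilton--Jacobi equations in \cite{JST}. Our point is to apply this method to the logistic equation itself. The comparison functions in (a) and (b) of Section~\ref{S3}, and the use of exponential growth to recover small losses, come from the proof of \cite[Theorem 2.1]{Zlin}. Compactly supported subsolutions under conditions like \eqref{drift} below appear in \cite{BHR,BHN,Zlin}. Moving a base point by Egorov's theorem and an ergodic theorem is a standard device, found for instance in \cite{JST,ZZ}. We prove everything that we take from these sources.

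Let $B_r(x)$ be the open ball, $B_r:=B_r(0)$, and $B_0:=\{0\}$. For $G\subseteq\R^d$ put $B_r(G):=G+B_r$ and $G^0_r:=G\setminus\overline{B_r(\partial G)}$. Solutions to \eqref{rd} are strong solutions. As in \cite{ZZ,Zlin}, well-posedness, measurable dependence on the coefficients, and the comparison principle are part of the setting (see \cite[Chapter 7]{Lie}). No modulus of continuity of the coefficients enters our estimates.

\begin{theorem}\label{T.kpp}
Let $f$ be a KPP reaction, let $A$ be bounded and symmetric with $A\ge\lambda I$ for some $\lambda>0$, and let
\begin{equation}\label{drift}
\|b\|_{\infty}^2<4\lambda\beta_0 .
\end{equation}
Suppose that $H:=(A,b,\beta)$ is space-time stationary and ergodic. Then there is a bounded open convex set $\calS\ni0$, depending only on $H$, with the properties below. In them $G\subseteq\R^d$ is open, $\theta\in(0,1)$, $y_\eps\in\R^d$, $\lim_{\eps\to0}\rho(\eps)=0$, and $u^\eps$ are $\eps$-solutions of \eqref{rd} whose translates $U^\eps(t,x,\omega):=u^\eps(t,x+y_\eps,\omega)$ satisfy
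\begin{equation}\label{data}
\theta\chi_{G^0_{\rho(\eps)}}\le U^\eps(0,\cdot,\omega)\le\chi_{B_{\rho(\eps)}(G)}.
\end{equation}

(i) Let $G^\calS:=\{(t,x):t>0,\ x\in G+t\calS\}$. For almost every $\omega$, and for all such $G,\theta,y_\eps,\rho,u^\eps$ with $\sup_\eps|y_\eps|<\infty$,
\begin{equation}\label{limit}
\lim_{\eps\to0}U^\eps(\cdot,\cdot,\omega)=\chi_{G^\calS}\quad\text{locally uniformly on }([0,\infty)\times\R^d)\setminus\partial G^\calS .
\end{equation}

(ii) For arbitrary $y_\eps$ and any $\delta,\theta'\in(0,1)$, the probability that
\begin{equation}\label{incl}
(G+(1-\delta)t\calS)\cap B_{1/\delta}\subseteq\{x\in B_{1/\delta}:U^\eps(t,x,\omega)\ge\theta'\}\subseteq G+(1+\delta)t\calS
\end{equation}
holds for all $t\in[\delta,\delta^{-1}]$ tends to $1$ as $\eps\to0$.
\end{theorem}

{\it Remarks.} 1. In \cite[Theorem 1.3]{ZZ}, (i) is proved when $s^\alpha\phi_H(s)\to0$ for some $\alpha>0$, and (ii) when $\phi_H(s)\to0$. Both results are contained in Theorem~\ref{T.kpp}, because $\phi_H(s)\to0$ implies ergodicity. Indeed, let $E\in\calF_H$ be invariant and $\delta>0$. Pick $k$ and $E'\in\calF^+_{-k}\cap\calF^-_k$ with $\bbP[E\triangle E']\le\delta$. Then $E'':=\Upsilon_{(2k+s,0)}^{-1}E'\in\calF^+_{k+s}$ also has $\bbP[E\triangle E'']\le\delta$. Comparing $\bbP[E'\cap E'']$ with $\bbP[E']\bbP[E'']$ gives $|\bbP[E]-\bbP[E]^2|\le4\delta+\phi_H(s)$, so $\bbP[E]\in\{0,1\}$.
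\smallskip

2. Beyond the comparison principle and elementary analysis, the proof uses only the parabolic Harnack inequality and the ergodic theorems of Birkhoff and Kingman.
\medskip

For the G-equation we do keep travel times and mixing, but the theorem of \cite{ZZsub} can again be avoided.

\begin{definition}
For $s\le t$ and a given $\omega$, we write $(s,y)\rightsquigarrow(t,x)$ if some absolutely continuous $\gamma:[s,t]\to\R^d$ from $y$ to $x$ satisfies $|\gamma'(r)-v(r,\gamma(r),\omega)|\le c(r,\gamma(r),\omega)$ for almost all $r$.
\end{definition}

The viscosity solution to \eqref{G} with uniformly continuous initial datum is given by the classical control formula (see, e.g., \cite{BCD})
\begin{equation}\label{control}
u(t,x,\omega)=\sup\{u(0,y,\omega):(0,y)\rightsquigarrow(t,x)\}.
\end{equation}
The next result is \cite[Theorem 1.5]{ZZ}. The case of $c\equiv1$ and a finite range of dependence in time is due to Burago, Ivanov, and Novikov \cite{BIN}.

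\begin{theorem}\label{T.G}
Let $H:=(c,v)$ be space-time stationary, bounded, uniformly continuous in $t$, and uniformly Lipschitz in $x$. Suppose that $\lim_{s\to\infty}\phi_H(s)=0$, that $\nabla_x\cdot v=0$, and that
\begin{equation}\label{mean}
\inf_{L>0}\sup_{t,x,\omega}\bigg|L^{-d}\int_{[0,L]^d}v(t,x+y,\omega)\,dy\bigg|<\inf c .
\end{equation}
Then there is a bounded open convex set $\calS\ni0$ with the properties below. In them $u_0$ is uniformly continuous, $\bar u(t,x):=\sup_{x-t\calS}u_0$, and $u^\eps$ are $\eps$-solutions of \eqref{G} with uniformly continuous initial data, whose translates $U^\eps(t,x,\omega):=u^\eps(t,x+y_\eps,\omega)$ satisfy $\lim_{\eps\to0}\sup_\omega\|U^\eps(0,\cdot,\omega)-u_0\|_\infty=0$.

(i) If $\lim_{s\to\infty}s^\alpha\phi_H(s)=0$ for some $\alpha>0$, then for almost every $\omega$, and for all such $u_0,y_\eps,u^\eps$ with $\sup_\eps|y_\eps|<\infty$, we have $U^\eps(\cdot,\cdot,\omega)\to\bar u$ locally uniformly on $[0,\infty)\times\R^d$.

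(ii) For arbitrary $y_\eps$ and any compact $K\subseteq[0,\infty)\times\R^d$, we have $\sup_K|U^\eps-\bar u|\to0$ in probability.
\end{theorem}

{\bf Organization of the Paper.} Section~\ref{S2} contains a lemma that turns convergence along rays into locally uniform convergence. Sections~\ref{S3} and~\ref{S4} complete the proof of Theorem~\ref{T.kpp}. Section~\ref{S5} is independent of these two and treats Theorem~\ref{T.G}.

\section{A Uniform Convergence Lemma in Stationary Environments}\label{S2}

Let $\Pi:=(0,\infty)\times\R^d$, and let $\calP$ be the set of pairs $(X,Y)$ of points in $\R^{d+1}$ with $Y-X\in\Pi$. Given $M\ge1$, write $(s,y)\prec(t,x)$ if $t-s\ge M(1+|x-y|)$. We consider random variables $D(X,Y)$, indexed by $\calP$, such that
\begin{gather}
D(X+Z,Y+Z,\omega)=D(X,Y,\Upsilon_Z\omega),\label{stat}\\
D(X,Y)\le D(X',Y')\quad\text{if }X\prec X',\ (X',Y')\in\calP,\ Y'\prec Y.\label{mono}
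\end{gather}
Given $y_\eps\in\R^d$, we let $Z_\eps:=(0,y_\eps)$ and $D_\eps(X,Y):=\eps D\big(\eps^{-1}(X+Z_\eps),\eps^{-1}(Y+Z_\eps)\big)$.

\begin{lemma}\label{L.unif}
Assume \eqref{stat} and \eqref{mono}, and let $\ell:\Pi\to\R$ be continuous.

(i) If $D(0,nV)/n\to\ell(V)$ almost surely for each $V\in\Pi$, then for almost every $\omega$ and every bounded family $y_\eps$,
\begin{equation}\label{unif}
\lim_{\eps\to0}D_\eps(X,Y,\omega)=\ell(Y-X)\quad\text{locally uniformly on }\calP.
\end{equation}

(ii) If $D(0,nV)/n\to\ell(V)$ in probability for each $V\in\Pi$, and $y_\eps$ are arbitrary, then every sequence $\eps\to0$ has a subsequence along which \eqref{unif} holds almost surely.
\end{lemma}

\begin{proof}
For a fixed $\omega$, \eqref{unif} follows from the condition
\begin{itemize}
\item[$(*)$] each rational $(X',Y')\in\calP$ is a limit of pairs $(X'_\eps,Y'_\eps)$ with $D_\eps(X'_\eps,Y'_\eps)\to\ell(Y'-X')$.
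\end{itemize}
To see this, let $(X_\eps,Y_\eps)\to(X,Y)\in\calP$. Arbitrarily close to $(X,Y)$ there are rational pairs $(X',Y')$ with $X'-X$ and $Y-Y'$ in the open cone $\{t>M|x|\}$. For these, \eqref{mono} gives $D_\eps(X_\eps,Y_\eps)\le D_\eps(X'_\eps,Y'_\eps)$ when $\eps$ is small. Since $\ell$ is continuous, $\limsup D_\eps(X_\eps,Y_\eps)\le\ell(Y-X)$. The opposite cone gives the matching lower bound.

Now fix a rational pair $(X',Y')$, and let $V:=Y'-X'$ and $n:=\lceil1/\eps\rceil$.

(i) We may take $y_\eps=0$, because \eqref{unif} is preserved by bounded translations. By Egorov's theorem, $D(0,nV)/n\to\ell(V)$ uniformly on an event $E$ whose probability is as close to $1$ as we wish. By Birkhoff's theorem, the set $\{k\in\N:\Upsilon_{kX'}\omega\in E\}$ has a density for almost every $\omega$. This density is a conditional expectation of $\chi_E$, so it is positive almost everywhere on $E$. For such $\omega$, the least element $k_n\ge n$ of the set satisfies $k_n/n\to1$. Then $X'_\eps:=\eps k_nX'\to X'$ and $Y'_\eps:=X'_\eps+\eps nV\to Y'$, while
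\[
D_\eps(X'_\eps,Y'_\eps,\omega)=\eps D(0,nV,\Upsilon_{k_nX'}\omega)\to\ell(V).
\]
There are countably many rational pairs, so $(*)$ holds almost surely.

(ii) The variable $D_\eps(X',X'+\eps nV)$ has the law of $\eps D(0,nV)$, so it tends to $\ell(V)$ in probability. Along a diagonal subsequence this convergence is almost sure for all rational pairs, which gives $(*)$.
\end{proof}

\section{Proof of Theorem \ref{T.kpp}(i)}\label{S3}

We mostly omit $\omega$ from the notation. Define the logistic reaction
\[
g(t,x,u):=\beta(t,x)\,u(1-u)_+\qquad(u\ge0),
\]
which is stationary even if $f$ is not. For $F\in\{f,g\}$, an {\it $F$-solution} is a solution $0\le u\le1$ to \eqref{rd} with reaction $F$. For each $\eta>0$ there is $\kappa_\eta\in(0,1)$ such that both reactions satisfy
\begin{equation}\label{lin}
0\le F\le\beta u\quad\text{for }u\in[0,1],\qquad F\ge(\beta-\eta)u\quad\text{for }u\in[0,\kappa_\eta].
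\end{equation}
We will use the following four facts, in which the constants do not depend on $\omega$.

\begin{itemize}
\item[(a)] If $u$ is an $F$-solution for $t>0$ and $0<\kappa\le\kappa_\eta$, then $z:=\kappa e^{-\eta t}u$ is a subsolution for both reactions. Indeed, $z\le\kappa_\eta$ and $z_t-\calL z\le(\beta-\eta)z$.
\smallskip

\item[(b)] If $w$ is a $g$-solution and $\kappa\in[0,1]$, then $\kappa w$ is a subsolution for $g$. Finite sums of non-negative supersolutions for $g$ are supersolutions for $g$. Both claims hold because $g/u$ is non-increasing in $u$.
\smallskip

\item[(c)] There is $C_0>0$ such that for all $x_0\in\R^d$ and $r>0$,
\[
W(t,x):=\exp\big(C_0t+\sqrt{1+|x-x_0|^2}-r\big)
\]
is a supersolution for $g$. This is because the square root has bounded first and second derivatives. Note that $W(0,\cdot)\ge1$ outside $B_r(x_0)$ and $W(t,x_0)=e^{C_0t+1-r}$.
\smallskip

\item[(d)] For $\tau,r>0$ there is $h(\tau,r)\in(0,1]$ such that every $F$-solution on $(t-\tau,\infty)\times\R^d$ satisfies $u(t+\tau,\cdot)\ge h(\tau,r)\,u(t,x)$ on $B_r(x)$, for each $x$. This is the Krylov--Safonov Harnack inequality (\cite{KS}, \cite[Corollary 7.42]{Lie}) for the linear equation with the bounded zeroth order coefficient $F/u$.
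\end{itemize}

Our first lemma says that a wide bump can grow exponentially while moving slowly in any direction.

\begin{lemma}\label{L.bump}
For $F\in\{f,g\}$ and $\theta\in(0,1)$, there are $R>d+1$ and $\sigma\in(0,1)$, independent of $\omega$, such that $\psi(x):=(1-|x|^2/R^2)_+^R$ has the following property. If $u$ is an $F$-solution and $u(s,\cdot)\ge a\psi(\cdot-y)$ with $a>0$, then
\[
u(t,\cdot)\ge\min\{\theta,ae^{\sigma(t-s)}\}\,\psi(\cdot-x)\qquad\text{whenever }|x-y|\le\sigma(t-s).
\]
\end{lemma}

\begin{proof}
It suffices to find $R$ and $\sigma$ such that $\psi$ and all its translates satisfy
\begin{equation}\label{bump}
\calL(a\psi)+F(t,x,a\psi)\ge\sigma a(\psi+|\nabla\psi|)\qquad\text{for all }a\in[0,\theta].
\end{equation}
Indeed, $\min\{\theta,ae^{\sigma(t-s)}\}\psi(\cdot-y-(t-s)\nu)$ is then a subsolution for any $a>0$ and $|\nu|\le\sigma$. Only bounds on the coefficients will be used, so we need not consider translates separately.

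By \eqref{drift}, the form $\lambda p^2-\|b\|_\infty pq+\beta_0q^2$ is positive definite. Hence there is $\eta\in(0,1)$ with
\begin{equation}\label{form}
(\lambda-\eta)p^2-(\|b\|_\infty+\eta)pq+(\beta_0-2\eta)q^2\ge\eta(p^2+q^2)\qquad\text{for all }p,q\in\R .
\end{equation}
The function $\psi$ is $C^2$, and \eqref{bump} is trivial outside $B_R$. On $B_R$ let $p:=2|x|/R$ and $q:=1-p^2/4$. Then $p^2+q^2\ge1$, $\psi=q^R$, $|\nabla\psi|=pq^{R-1}$, and
\begin{equation}\label{Lpsi}
\calL\psi\ge q^{R-2}\Big[\lambda\big(1-\tfrac1R\big)p^2-\|b\|_\infty pq-\tfrac2R\operatorname{tr}A\Big].
\end{equation}
For large $R$ we have $\lambda/R\le\eta$ and $\frac2R\operatorname{tr}A\le\eta$, so \eqref{form} gives $\calL\psi+(\beta_0-\eta)\psi\ge\eta(\psi+|\nabla\psi|)$. By \eqref{lin}, this proves \eqref{bump} with any $\sigma\le\eta$ at the points where $a\psi\le\kappa_\eta$.

At the remaining points $a\psi\in[\kappa_\eta,\theta]$. There $F\ge m$ for some $m>0$ independent of $R$, because $\inf_{t,x,\omega}F$ is continuous and positive on $(0,1)$. Moreover,
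\[
\|\nabla\psi\|_\infty=\max_{0\le p\le2}p(1-p^2/4)^{R-1}\to0\qquad\text{as }R\to\infty.
\]
So for large $R$ we have $|\nabla\psi|\le1$ and, by \eqref{Lpsi}, $\calL\psi\ge-m/2$. Thus \eqref{bump} holds everywhere with $\sigma:=\min\{\eta,m/4\}$.
\end{proof}

From now on $R,\sigma,\psi$ are those for $(F,\theta)=(g,\frac12)$, and $\zeta:=\frac12\psi$. They depend only on $H$. For $X=(s,y)$, let $w_X$ be the $g$-solution with $w_X(s,\cdot)=\zeta(\cdot-y)$. For $Y=(t,x)$ with $t>s$, define the loss of amplitude
\[
D(X,Y):=\min\big\{a\ge0: w_X(t,\cdot)\ge e^{-a}\zeta(\cdot-x)\big\}.
\]
It is $\calF_H$-measurable and satisfies \eqref{stat}. Lemma~\ref{L.bump} shows that
\begin{equation}\label{cone}
D(X,Y)=0\qquad\text{if }|x-y|\le\sigma(t-s).
\end{equation}
In particular $w_X(\frac{s+t}2,y)\ge\frac12$, so (d) gives the deterministic bound
\begin{equation}\label{bound}
D(X,Y)\le-\ln h\big(\tfrac{t-s}2,|x-y|+R\big).
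\end{equation}
By (b), the function $e^{-D(X,Y)}w_Y$ is a subsolution for $g$. It lies below $w_X$ at time $t$, and hence at all later times. This yields the key inequality
\begin{equation}\label{sub}
D(X,Z)\le D(X,Y)+D(Y,Z)\qquad\text{for }(X,Y),(Y,Z)\in\calP .
\end{equation}
From \eqref{cone} and \eqref{sub} we also get \eqref{mono} with $M:=1/\sigma$.

\begin{lemma}\label{L.rate}
There is a continuous convex function $\ell:\Pi\to[0,\infty)$ such that $D(0,nV)/n\to\ell(V)$ almost surely for each $V\in\Pi$. There is also a bounded open convex set $\calS\ni0$ such that
\begin{equation}\label{zero}
\ell(t,x)=0\quad\Longleftrightarrow\quad x\in t\overline\calS .
\end{equation}
\end{lemma}

\begin{proof}
The variables $a_n:=D(0,nV)\ge0$ are integrable and satisfy $a_{m+n}\le a_m+a_n\circ\Upsilon_V^m$. By Kingman's theorem \cite{Kin}, $a_n/n$ converges almost surely and in $L^1$ to some $\ell_V$. Given $Z\in\Pi$, pick $k\in\N$ with $kV-Z\in\Pi$. Then
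\[
D(0,(n+k)V)\le D(0,Z)+D(Z,Z+nV)+D(Z+nV,(n+k)V),
\]
and \eqref{bound} bounds the first and last terms on the right uniformly in $n$. Thus $\ell_V\le\ell_V\circ\Upsilon_Z$ almost surely. The two sides have the same law, so they agree almost surely. Since $\Pi$ generates the group $\R^{d+1}$, ergodicity shows that $\ell_V$ is the constant $\ell(V):=\lim_n\bbE[D(0,nV)]/n$.

Clearly $\ell(kV)=k\ell(V)$ for $k\in\N$, and expectations in \eqref{sub} give $\ell(V+V')\le\ell(V)+\ell(V')$. Hence $\ell$ is midpoint convex. It is locally bounded, because subadditivity and \eqref{cone} give $0\le\ell\le\ell(t/2,x)$ near $(t,x)$. A locally bounded midpoint convex function is continuous and convex, so $\ell$ is also positively homogeneous.

The set $\{x:\ell(1,x)=0\}$ is therefore closed and convex, and it contains $B_\sigma$. For $x\ne0$ and large $n$, (c) with $x_0=nx$ and $r=n|x|-R$ gives
\[
\tfrac12e^{-D(0,(n,nx))}\le w_0(n,nx)\le e^{C_0n+1+R-n|x|}.
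\]
So $\ell(1,x)\ge|x|-C_0$, and the set is bounded. We let $\calS$ be its interior.
\end{proof}

By Lemmas~\ref{L.unif}(i) and~\ref{L.rate}, Theorem~\ref{T.kpp}(i) now follows from a deterministic statement.

\begin{lemma}\label{L.det}
Fix $\omega$ and assume \eqref{data}. If \eqref{unif} holds along a sequence $\eps\to0$, then so does \eqref{limit}.
\end{lemma}

\begin{proof}
For $y\in\R^d$ let $w^\eps_y(t,x):=w_{(0,(y+y_\eps)/\eps)}\big(t/\eps,(x+y_\eps)/\eps\big)$, so that $w^\eps_y(0,x)=\zeta((x-y)/\eps)$. The definition of $D$ and (d) give, for $t\ge\eps$,
\[
\tfrac12e^{-D_\eps((0,y),(t,x))/\eps}\le w^\eps_y(t,x)\le h(1,R)^{-1}e^{-D_\eps((0,y),(t+\eps,x))/\eps}.
\]
Hence \eqref{unif} implies
\begin{equation}\label{log}
\eps\ln w^\eps_y(t,x)\to-\ell(t,x-y)\qquad\text{locally uniformly in }((t,x),y)\in\Pi\times\R^d .
\end{equation}
The set $G^\calS$ is open, and its closure is $\{(t,x):t\ge0,\ x\in\overline G+t\overline\calS\}$. Let $(t_\eps,x_\eps)\to(t,x)\notin\partial G^\calS$, with $t_\eps\ge0$. We must show that $U^\eps(t_\eps,x_\eps)\to\chi_{G^\calS}(t,x)$.
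\smallskip

{\it Case 1: $(t,x)\in G^\calS$.} Pick $y\in G$ and $s\in(0,t)$ with $x-y\in s\calS$, so that $\ell(s,x-y)=0$. Let $\eta>0$ and $\kappa:=\min\{\theta,\kappa_\eta\}$. For small $\eps$, \eqref{data} gives $\kappa w^\eps_y(0,\cdot)\le U^\eps(0,\cdot)$. Then (a) and \eqref{log} yield
\[
U^\eps(s,x_\eps)\ge\kappa e^{-\eta s/\eps}w^\eps_y(s,x_\eps)=e^{-(\eta s+o(1))/\eps}.
\]
As $\eta$ was arbitrary, $\eps\ln U^\eps(s,x_\eps)\to0$. Now take any $\theta'\in(0,1)$, and let $R',\sigma'$ come from Lemma~\ref{L.bump} for $(f,\theta')$. Applying (d) and then that lemma in the unscaled variables, we obtain
\[
U^\eps(t_\eps,x_\eps)\ge\min\Big\{\theta',\ h(1,R')\,U^\eps(s,x_\eps)\,e^{\sigma'(t_\eps-s-\eps)/\eps}\Big\}.
\]
The right-hand side equals $\theta'$ for small $\eps$, because $t>s$. Hence $U^\eps(t_\eps,x_\eps)\to1$.
\smallskip

{\it Case 2: $x\notin\overline G+t\overline\calS$.} If $t>0$, let $r:=C_0t+1$. If $t=0$, pick $0<r<\operatorname{dist}(x,G)$. Let $I_\eps$ be the set of $y\in\eps\Z^d$ for which $y+[0,\eps]^d$ meets $B_r(x_\eps)\cap B_{\rho(\eps)}(G)$. Let $\eta>0$ and $\kappa:=\min\{\kappa_\eta,\min_{[0,1]^d}\zeta\}>0$. By \eqref{data},
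\[
\kappa U^\eps(0,\cdot)\le\chi_{\R^d\setminus B_r(x_\eps)}+\sum_{y\in I_\eps}w^\eps_y(0,\cdot).
\]
We use (a), (b), and (c), the last with center $(x_\eps+y_\eps)/\eps$ and radius $r/\eps$. The comparison principle for $g$ gives
\begin{equation}\label{upper}
\kappa e^{-\eta t_\eps/\eps}U^\eps(t_\eps,x_\eps)\le e^{1+(C_0t_\eps-r)/\eps}+\sum_{y\in I_\eps}w^\eps_y(t_\eps,x_\eps).
\end{equation}
If $t=0$, then $I_\eps$ is empty for small $\eps$. If $t>0$, then $I_\eps$ has $O(\eps^{-d})$ elements. As $\eps\to0$ they stay bounded and accumulate only in the compact set $\overline G\cap\overline{B_r(x)}$, on which $\ell(t,x-\cdot)$ is positive by \eqref{zero}. So in both cases, by \eqref{log}, there is $\gamma>0$ such that the right-hand side of \eqref{upper} is at most $e^{-\gamma/\eps}$ for small $\eps$. That side does not involve $\eta$, so we may choose $\eta$ with $\eta t<\gamma$. Hence $U^\eps(t_\eps,x_\eps)\to0$.
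\end{proof}

\section{Proof of Theorem \ref{T.kpp}(ii)}\label{S4}

By Lemmas~\ref{L.unif}(ii), \ref{L.rate}, and~\ref{L.det}, every sequence $\eps\to0$ has a subsequence along which \eqref{limit} holds almost surely. Let $K_1$ and $K_0$ be the compact sets of points $(t,x)\in[\delta,\delta^{-1}]\times\overline{B_{1/\delta}}$ with
\[
x\in\overline G+(1-\delta)t\overline\calS\qquad\text{and}\qquad x\notin G+(1+\delta)t\calS,
\]
respectively. Since $\calS\ni0$ is open and convex, $\overline G+s\overline\calS\subseteq G+s'\calS$ for $0\le s<s'$. Thus $K_1\subseteq G^\calS$, while $K_0$ misses the closure of $G^\calS$. Along the subsequence, almost surely, $U^\eps$ therefore tends uniformly to $1$ on $K_1$ and to $0$ on $K_0$. So \eqref{incl} eventually holds for all $t\in[\delta,\delta^{-1}]$, and the probability in (ii) tends to $1$ along the subsequence. The original sequence was arbitrary, so the proof of Theorem~\ref{T.kpp} is complete. \qed

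\section{Proof of Theorem \ref{T.G}}\label{S5}

The relation $\rightsquigarrow$ is transitive, and there is $M\in\N$ such that for all $\omega$,
\begin{equation}\label{reach}
t-s\ge M(1+|x-y|)\quad\Longrightarrow\quad(s,y)\rightsquigarrow(t,x)\quad\Longrightarrow\quad|x-y|\le M(t-s).
\end{equation}
The second implication holds because $(c,v)$ is bounded. The first is the deterministic controllability estimate \cite[Corollary 1.3]{BIN} for divergence-free flows satisfying \eqref{mean}, used with the constant speed $\inf c$. Its uniformity in $\omega$ follows from the remark after its proof, and for $d=1$ it is trivial because $v$ is then independent of $x$. The proof in \cite{ZZ} also starts from \eqref{reach}.

For non-empty compact $K\subseteq\R^d$, define the travel time
\[
T_s(K,x):=\min\{t\ge0:(s,y)\rightsquigarrow(s+t,x)\text{ for some }y\in K\}\le M(1+\operatorname{dist}(x,K)).
\]
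The minimum is attained by the Arzel\`a--Ascoli theorem. The variable $T_s(K,x)$ is $\calF^+_s$-measurable, its law does not depend on $s$, and $\{T_s(K,x)\le t\}\in\calF^-_{s+t}$. Put $\tau(x):=T_0(\{0\},x)$ and $\mu(x):=\bbE[\tau(x)]$.

For integers $n\ge M$, let $L_n$ be the least integer $L\ge M$ with $n\phi_H(L)\le L$. Then $L_n\le n$ and $L_n=o(n)$, and under the hypothesis of (i) we have $L_n=O(n^{1/(1+\alpha)})$. Below, $C$ denotes constants depending only on $M$ and $d$. Integrating the definition of $\phi_H$ over the level sets of $\xi$ shows that
\begin{equation}\label{mix}
\big|\bbE[\xi\,|\,\calF^-_t]-\bbE[\xi]\big|\le CL_n\quad\text{if $0\le\xi\le Cn$ is $\calF^+_{t+L_n}$-measurable.}
\end{equation}
We first treat the means, in the manner of \cite{BIN,ZZsub}.

\begin{lemma}\label{L.mean}
The limit $\bar\tau(x):=\lim_{n\to\infty}\mu(nx)/n$ exists. It is convex and positively homogeneous, and $|x|/M\le\bar\tau(x)\le M|x|$.
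\end{lemma}

\begin{proof}
Let $|y|\le n$. On the event $\{\lceil\tau(x)\rceil=k\}\in\calF^-_k$, \eqref{reach} gives $(0,0)\rightsquigarrow(k+L_n,x)$, and so
\[
\tau(x+y)\le k+L_n+T_{k+L_n}(\{x\},x+y).
\]
By \eqref{mix} and stationarity, $\mu(x+y)\le\mu(x)+\mu(y)+CL_n$. The error does not depend on $x$, so iteration gives $\limsup_j\mu(jx)/j\le(\mu(mx)+o(m))/m$ as $m\to\infty$. Hence the limit exists. It is subadditive, satisfies $\bar\tau(kx)=k\bar\tau(x)$ for $k\in\N$, and obeys the stated bounds by \eqref{reach}. It is therefore Lipschitz, positively homogeneous, and convex.
\end{proof}

For the fluctuations we use Kesten's martingale method \cite{Kes}. It was brought to Hamilton--Jacobi equations in \cite{ACS}, and to time-independent G-equations, with discretized reachable sets, in \cite{Coo}. Here the filtration can simply be that of time.

\begin{lemma}\label{L.conc}
If $n\ge M$, $|x|\le n$, and $\delta>0$, then
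\[
\bbP\big[|\tau(x)-\mu(x)|\ge\delta n\big]\le2\exp\big(-\delta^2n/(CL_n)\big).
\]
\end{lemma}

\begin{proof}
Write $\tau:=\tau(x)\le2Mn$, $L:=L_n$, and $N:=\lceil2Mn/L\rceil\le3Mn/L$. Let $\calG_0$ be the trivial $\sigma$-algebra and $\calG_k:=\calF^-_{kL}$ for $k\ge1$. The martingale $\bbE[\tau|\calG_k]$ goes from $\mu(x)$ to $\tau$ in $N$ steps. By Azuma's inequality \cite{Azu}, a martingale with $N$ increments bounded by $a$ moves by at least $r$ with probability at most $2e^{-r^2/(2Na^2)}$. So it suffices to show, for $0\le k<N$, that $\bbE[\tau|\calG_{k+1}]$ is within $CL$ of a $\calG_k$-measurable variable, because the increments are then at most $2CL$.

Let $t:=kL$. On $\{\tau\le t\}\in\calG_k$, the variable $\min\{\tau,t\}$ will do. Next let $\Gamma:=\{y:(0,0)\rightsquigarrow(t,y)\}$, and let $K$ be the union of the closed unit lattice cubes at distance at most $2ML$ from $\Gamma$. The set $K$ is $\calG_k$-measurable and takes finitely many values, all contained in $B_{Cn}$. With $L':=M(1+2ML+\sqrt d)\in[2L,CL]$, we have
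\begin{equation}\label{squeeze}
t+T_{t+2L}(K,x)\le\tau\le t+L'+T_{t+L'}(K,x)\qquad\text{on }\{\tau>t\}.
\end{equation}
Both inequalities come from \eqref{reach}. An optimal path to $x$ is still in $K$ at time $\min\{\tau,t+2L\}$, which gives the first. Every point of $K$ can be reached from $(0,0)$ at time $t+L'$, which gives the second.

For a fixed value of $K$, the two travel times in \eqref{squeeze} are $\calF^+_{t+2L}$-measurable, are at most $Cn$, and have the same mean $m(K)$. Since $\calG_{k+1}=\calF^-_{t+L}$, \eqref{mix} shows that $\bbE[\tau|\calG_{k+1}]$ is within $CL$ of $t+m(K)$ on $\{\tau>t\}$.
\end{proof}

By the two lemmas, $\tau(nx)/n\to\bar\tau(x)$ in probability for each $x$. Under the hypothesis of (i), the Borel--Cantelli lemma makes this convergence almost sure. For $X=(s,y)$ and $Y=(t,x)$, now define
\[
D(X,Y):=s+T_s(\{y\},x)-t,\qquad\ell(t,x):=\bar\tau(x)-t,\qquad\calS:=\{\bar\tau<1\}.
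\]
The set $\calS\ni0$ is bounded, open, and convex, and \eqref{stat} is clear. If $X\prec X'$ and $Y'=(t',x')\prec Y$, then \eqref{reach} gives
\[
X\rightsquigarrow X'\rightsquigarrow(t'+D(X',Y'),x')\rightsquigarrow(t+D(X',Y'),x),
\]
which proves \eqref{mono}. So Lemma~\ref{L.unif} applies. Convergence in probability can be checked along subsequences, so for both (i) and (ii) it remains to show that \eqref{unif} implies $U^\eps(t_\eps,x_\eps)\to\bar u(t,x)$ whenever $(t_\eps,x_\eps)\to(t,x)$ in $[0,\infty)\times\R^d$.

By \eqref{control}, $U^\eps(t_\eps,x_\eps)=\sup_{Q_\eps}u_0+o(1)$, where
\[
Q_\eps:=\big\{y:\eps^{-1}(0,y+y_\eps)\rightsquigarrow\eps^{-1}(t_\eps,x_\eps+y_\eps)\big\}.
\]
This set is non-empty (follow the flow of $v$ backward) and lies within distance $Mt_\eps$ of $x_\eps$, which settles the case $t=0$. Let $t>0$. Since $X\rightsquigarrow Y$ implies $D(X,Y)\le0$, \eqref{unif} shows that the sets $Q_\eps$ accumulate only in $x-t\overline\calS$. Since $D(X,Y)\le-M$ implies $X\rightsquigarrow Y$ by \eqref{reach}, each $y\in x-t\calS$ lies in $Q_\eps$ for all small $\eps$. Continuity of $u_0$ now gives $\sup_{Q_\eps}u_0\to\bar u(t,x)$. \qed

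\end{document}
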